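# Orbits of symplectomorphism groups and rational curves in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokarev proved that if a closed symplectic manifold $M$ has no rational curves, then the evaluation map $\operatorname{Symp}(M)\to M$ is trivial on 2-spheres, and on 2-tori when $\chi(M)\neq0$. We remove the hypothesis on rational curves and treat oriented surfaces of every genus. We then show that the relation between orbits and rational curves holds in higher degrees. An essential orbit in $\pi_3$, or an orbit of infinite order in any $\pi_k$, forces either a rational curve through every point or a rational curve with Chern number less than $k/2$. Finally, if $f:M\to Y$ contracts all rational curves, then $\pi_k\operatorname{Symp}(M)\to\pi_k\operatorname{Map}(M,Y)$ has torsion image for all $k\ge2$. No assumption is made on $\pi_1(M)$, $c_1(M)$ or $[\omega]$.

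## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, with universal cover $\widetilde M$. Let $G=\operatorname{Symp}(M,\omega)$, and let $\mathrm{ev}:G\to M$, $\phi\mapsto\phi(x)$, be evaluation at a point. For an $\omega$-tame almost complex structure $J$, a *$J$-sphere* is a nonconstant $J$-holomorphic map $S^2\to M$.

We give $G$ its usual $C^\infty$ topology. This is also how we read the "compact open topology" of [Ko], whose smoothing lemma uses $C^1$-closeness.

### 1.1. Previous results

The main theorem of Kokarev [Ko, Theorem 1] says that every compatible $J$ admits a $J$-sphere if either of the following holds:

1. $\mathrm{ev}_*:\pi_2(G)\to\pi_2(M)$ is nonzero;
2. $\chi(M)\ne0$, and some map $T^2\to G$ has an essential orbit.

The best related results that I know are these.

* The map $\pi_1\operatorname{Ham}(M)\to\pi_1(M)$ is zero [LMP], [LM, §1.5]. If $\chi(M)\neq0$, so is $\pi_1(G)\to\pi_1(M)$, by Gottlieb [Go].
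* Lalonde and McDuff proved that the positive-degree rational homology of $\operatorname{Ham}(M)$ acts trivially on $H_*(M;\mathbb Q)$ [LM, Theorem 1.16]. Integral and finite-field versions of the underlying splitting theorems were obtained in [AMS, BPX]. These results concern the homology of $M$ and do not detect orbits in the kernel of the Hurewicz map.
* For a finite complex $K$, the evaluation $\pi_{2l}(\operatorname{Map}(K,K),\mathrm{id})\to H_{2l}(K;\mathbb Z)$ vanishes (Gottlieb, Weingram; see [We] and [LM, §1.5]). Applied to $\widetilde M$, this type of argument shows that $\mathrm{ev}_*\pi_2(G)$ is torsion, and that it is zero when $\pi_2(M)$ is finitely generated as an abelian group. Finite generation often fails when $\pi_1(M)$ is infinite.
* McDuff proved that the rational cohomology ring of a Hamiltonian bundle over $S^2$ splits when certain Gromov–Witten invariants vanish [Mc, Theorem 1.2]. Kędra proved that Hamiltonian bundles are homotopically trivial when $M$ is a $K(\pi,1)$ [Ke, Theorem 3.1].

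### 1.2. New results

**Theorem A.** *For every closed connected symplectic manifold, the following hold.*

*(a) The map $\mathrm{ev}_*:\pi_2(G)\to\pi_2(M)$ is zero.*

*(b) Let $\Sigma$ be a closed connected oriented surface and let $\phi:\Sigma\to G$ be continuous. Then $\mathrm{ev}\circ\phi$ is null-homotopic if and only if it is trivial on $\pi_1$. In particular, it is null-homotopic if $\chi(M)\ne0$, or if $\phi$ takes values in $\operatorname{Ham}(M)$.*

*(c) For every $k\geq2$, the composite $\pi_k(G)\to\pi_k(M)=\pi_k(\widetilde M)\to H_k(\widetilde M;\mathbb Q)$ is zero.*

So the vanishing conclusions of [Ko, Corollary 2, Theorems 4 and 4′] hold with no assumption on curves or energy, and hypotheses 1 and 2 above are never satisfied. The next theorem replaces Kokarev's existence criterion by one that does apply to examples and has a stronger conclusion.

**Theorem B.** *Let $k\ge3$ and $\alpha\in\pi_k(G)$. Suppose that $\mathrm{ev}_*\alpha\in\pi_k(M)=\pi_{k-2}(\Omega^2M)$ has nonzero Hurewicz image in $H_{k-2}(\Omega^2M;\mathbb Z)$. Then for every tame $J$, either*

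* *every point of $M$ lies on a $J$-sphere, or*
* *there is a $J$-sphere whose class $A$ satisfies $2c_1(A)\le k-1$.*

*The hypothesis holds if $\mathrm{ev}_*\alpha$ has infinite order. It also holds if $\mathrm{ev}_*\alpha\neq0$ and $\pi_i(M)=0$ for $3\le i<k$, and hence for every nonzero $\mathrm{ev}_*\alpha$ when $k=3$.*

The third theorem controls the whole action of $G$ on $M$, and it allows $M$ to contain rational curves.

**Theorem C.** *Let $J$ be tame, let $Y$ be a CW complex, and let $f:M\to Y$ be a continuous map that is constant on each $J$-sphere. Then for every $k\ge2$ the homomorphism*
$$\pi_k(G)\longrightarrow\pi_k(\operatorname{Map}(M,Y),f)$$
*induced by $\phi\mapsto f\circ\phi$ has torsion image.*

For example, $f$ may be any holomorphic map from a compact Kähler manifold to a complex manifold without rational curves. Under Kokarev's original hypothesis we obtain the following.

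**Corollary D.** *Suppose that some tame $J$ has no $J$-spheres.*

*(a) The map $\mathrm{ev}_*$ vanishes on $\pi_2$ and on $\pi_3$.*

*(b) For all $k\ge2$, the images of $\pi_k(G)$ in $\pi_k(\operatorname{Map}(M,M),\mathrm{id})$ and in $\pi_k(M)$ are torsion.*

*(c) Every bundle $M\to E\to S^{k+1}$ with structure group $G$ and $k\geq 2$ becomes fibre-homotopically trivial after pull-back by some self-map of $S^{k+1}$ of nonzero degree. In particular, $H^*(E;\mathbb Q)\cong H^*(S^{k+1}\times M;\mathbb Q)$ as rings.*

### 1.3. Sharpness and limits

Theorem A(a) fails for $\pi_3$, because the orbit map $SO(3)\to S^2$ gives the Hopf class. Theorem A(b) fails for nonorientable surfaces: by the Gysin sequence, $\mathbb{RP}^2\subset SO(3)\to S^2$ is nonzero on $H^2(\,\cdot\,;\mathbb Z/2)$.

Example 4 of [Ko] asserts that some tori in $SO(3)$ have essential orbits in $S^2$, which would contradict Theorem A(b). That assertion is mistaken. Since $H_2(SO(3);\mathbb Z)=0$, all such orbits have degree zero.

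For $M=\mathbb{CP}^n$, the action of $SU(n+1)$ gives an orbit of infinite order in $\pi_{2n+1}$. Every $J$-sphere has $c_1\ge n+1$, so here Theorem B recovers a $J$-sphere through every point. The same example shows that Theorem C needs its hypothesis on $f$.

I do not know whether the second alternative in Theorem B can be dropped, or whether "torsion" can be replaced by "zero" in Corollary D(b).

### 1.4. Method

The perturbed Cauchy–Riemann equation and its gauge transformation are those of [Ko], and are close to Seidel's construction [Se]. We use them in families, and we map the resulting cobordisms to covering spaces and mapping spaces. Moduli spaces have been mapped to such function spaces for other purposes: by Porcelli for Lagrangian monodromy [Po], and by Smith and Ward to distinguish symplectic forms [SW]. To return from homology to homotopy, we extend an injectivity theorem of Félix and Thomas [FT] from simply connected manifolds to arbitrary maps and fundamental groups (Proposition 3).

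Theorem B uses only classical transversality. Theorems A and C use the rational virtual class, in the form stated in §4.

## 2. A path of almost complex structures

Fix $k\ge2$, a class $\alpha\in\pi_k(G)$, and a tame $J$. Represent $\alpha$ by a smooth map $[0,1]^{k-2}\times[0,1]^2\to G$ that equals the identity near the boundary. To obtain one, smooth a representative in $\operatorname{Diff}(M)$ and correct it by Moser's isotopy.

Put $B=\mathbb R^{k-2}/\mathbb Z^{k-2}$ and $S^2=\mathbb R^2\cup\{\infty\}$. Extending by the identity gives a smooth family $\phi_{b,z}\in G$, for $(b,z)\in B\times S^2$, with
$$\phi_{b,\infty}=\mathrm{id}.$$
This family is the composite of a degree-one map $B\times S^2\to S^k$ with $\alpha$. If $k\ge3$, then also $\phi_{0,z}=\mathrm{id}$. Write $\phi^0=\mathrm{id}$ and $\phi^1=\phi$.

Let $B'$ be a second copy of $B$. Its only role is to make $B'\times B$ a complex torus. Give $S=B'\times B\times S^2$ a product Kähler structure $(j,\sigma)$, and regard $\phi_s$, $s\in S$, as independent of the $B'$ coordinate. Put
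$$X=S\times M,\qquad \Phi(s,x)=(s,\phi_s(x)).$$

A bundle map $\lambda:TS\to TM$ over $X$ defines an almost complex structure on $X$ by
$$J[\lambda](\xi,v)=\bigl(j\xi,\ J(v-\lambda\xi)+\lambda j\xi\bigr).\tag{1}$$
The projection to $S$ is holomorphic, and every fibre carries the same structure $J$. For $\lambda$ in a compact family there are constants $c_0,c_0'>0$ such that
$$(K\sigma+\omega)\bigl((\xi,v),J[\lambda](\xi,v)\bigr)\ge K|\xi|^2+c_0|v|^2-c_0'|\xi||v|.$$
So for large $K$, the single form $K\sigma+\omega$ tames the whole family.

Define $\theta$ by $d\Phi(\xi,0)=(\xi,\theta\xi)$, and set $J_t=J[t\theta]$ for $t\in[0,1]$. Since $d\Phi(\xi,v)=(\xi,\theta\xi+d\phi_s v)$, we have
$$J_0=j\oplus J,\qquad \Phi^*J_1=j\oplus\phi_s^*J.\tag{2}$$

A *stable section* is a genus-zero stable $J_t$-holomorphic map $u:C\to X$, possibly with marked points, of degree one over $S^2$. Its projection to the complex torus $B'\times B$ is constant. Denote its other two projections by
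$$p:C\to S^2,\qquad w:C\to M.$$
The map $p$ is an isomorphism on one component, called the *principal* component, and is constant on the others. On each nonprincipal component, $w$ is constant or is a $J$-sphere.

For $t\in\{0,1\}$, the maps
$$z\longmapsto\bigl(b',b,z,\phi^t_{b,z}(x)\bigr)$$
are $J_t$-holomorphic by (2). We call them *leaves*. Exactly one leaf passes through each point of $X$.

**Lemma 1** (compare [Ko, Lemmas 9 and 10]). *Let $t\in\{0,1\}$.*

*(i) If a stable section has $\int_Cw^*\omega\le0$, then its principal component is a leaf and its other components are constant.*

*(ii) The linearised Cauchy–Riemann operator at a leaf is surjective. It maps the vector fields that are tangent to $M$ and vanish at $\infty$ isomorphically onto the $TM$-valued $(0,1)$-forms.*

*Proof.* First, $\Phi$ preserves the class $[\omega]$ on each slice $\{(b',b)\}\times S^2\times M$. Indeed, on such a slice $\Phi^*[\omega]=[\omega]+a[\sigma]$ for some $a\in\mathbb R$, and
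$$0=\Phi^*[\omega]^{n+1}=(n+1)\,a\,[\sigma][\omega]^n$$
gives $a=0$.

By (2), it is therefore enough to treat a split structure $j\oplus J^s$ in which every $J^s$ is $\omega$-tame. The leaves are then the sections with $w$ constant.

(i) For a split structure, $w^*\omega\ge0$ pointwise, with equality only where $dw=0$. Hence $w$ is constant.

(ii) At a leaf $dw=0$, so the derivatives of $J^s$ do not enter the linearisation. The linearisation is thus a direct sum of two operators. The first is the Dolbeault operator on $TS|_{S^2}=\mathcal O^{k-2}\oplus\mathcal O(2)$, which is surjective. The second is
$$D\eta=\tfrac12\bigl(d\eta+J^{(b',b,z)}_x\circ d\eta\circ j\bigr),\qquad \eta:S^2\to T_xM.$$
This is a real Cauchy–Riemann operator on a bundle that is symplectically trivial, so its index is $2n$.

If $D\eta=0$, then $\eta^*\omega_x\ge0$, with equality only where $d\eta=0$. The constant form $\omega_x$ on $T_xM$ is exact, so Stokes' theorem shows that $\eta$ is constant. Thus $\ker D$ consists of the constants and has dimension $2n$, and $D$ is surjective. The fields vanishing at $\infty$ form a complement to $\ker D$, which proves the last assertion. ∎

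## 3. Proof of Theorem B

We use the following theorem of Milnor and Moore [MM, Appendix], here and in §6.

**(MM)** If $V$ is the identity component of a loop space, the Hurewicz map extends to an isomorphism of Hopf algebras $U(\pi_*V\otimes\mathbb Q)\to H_*(V;\mathbb Q)$. In particular, the rational Hurewicz map of $V$ is injective.

The two sufficient conditions at the end of Theorem B follow from (MM) and from the Hurewicz theorem, applied to the identity component of $\Omega^2M$.

Now suppose that both alternatives of the theorem fail for some $J$. Then there is a point $x$ lying on no $J$-sphere, and every $J$-sphere has $2c_1\ge k$. The hypothesis of the theorem does not depend on the base point, so we use $x$. We show that the Hurewicz class vanishes.

**The moduli spaces.** Let $\theta_b$ be the restriction of $\theta$ to a slice $\{(b',b)\}\times S^2\times M$. Consider
$$\lambda_{t,b}=t\theta_b+\mu_{t,b},$$
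where $\mu$ is a smooth family of bundle maps $TS^2\to TM$ over $S^2\times M$ that vanishes for $t=0,1$. For $A\in H_2(M;\mathbb Z)$ with $\omega(A)\le0$, let $W(A)$ be the space of triples $(t,b,w)$ with $t\in[0,1]$, $b\in B$, $w:S^2\to M$, and
$$\bigl(dw-\lambda_{t,b}(\cdot,w)\bigr)^{0,1}=0,\qquad w(\infty)=x,\qquad [w]=A.$$
The equation says that the graph of $w$ is holomorphic for the structure $J[\lambda_{t,b}]$ on $S^2\times M$ given by formula (1).

By Lemma 1, the only solutions with $t\in\{0,1\}$ are $w(z)=\phi^t_{b,z}(x)$, and the linearised operator for fixed $(t,b)$ is invertible at each of them. They all have $A=0$, because $B$ is connected and $\phi_{0,z}=\mathrm{id}$.

For $0<t<1$, a variation of $\mu$ can be prescribed arbitrarily along the graph of $w$, which is embedded. So the linearisation in $(w,\mu)$ has dense range. The range is also closed, because the linearisation in $w$ is Fredholm. By the usual Sard–Smale argument [MS, Chapters 3 and 8], we can choose a smooth $\mu$ such that each $W(A)$ is a manifold, with boundary over $t=0,1$, of dimension
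$$\dim W(A)=k-1+2c_1(A).\tag{3}$$
These manifolds are oriented, by the canonical orientation of the determinant line of a real Cauchy–Riemann operator on a closed surface [MS, Appendix A].

**$W(0)$ is compact.** Take a sequence in $W(0)$, and mark each graph at the point $(\infty,x)$. The graphs have a fixed homology class. They are holomorphic for a compact family of structures tamed by one form. By Gromov compactness [MS, Chapter 5], a subsequence converges to a stable map. The limit consists of the graph of a solution $w_\infty$, together with trees of spheres in the fibres. Each of these spheres is constant or is a $J$-sphere.

The part of the limit domain lying over $\infty$ is connected, and it contains the marked point, which maps to $x$. If this part had a nonconstant component, then one of its nonconstant components would pass through $x$. No $J$-sphere does so. Hence $w_\infty(\infty)=x$.

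Suppose the limit contains $J$-spheres, in classes $A_1,\dots,A_r$ with $r\ge1$. Then $w_\infty$ has class $A=-\sum A_i$, so $\omega(A)<0$ and $2c_1(A)\le-k$. It defines a point of $W(A)$. But $W(A)$ is empty by (3). So there are no bubbles, and the subsequence converges in $W(0)$.

**Conclusion.** The space $W(0)$ is a compact oriented manifold whose boundary consists of two copies of $B$. Map it to $\Omega^2M$ by $(t,b,w)\mapsto w$. On the copy $t=0$ this map is constant. On the copy $t=1$ it is a degree-one map $B\to S^{k-2}$ followed by the adjoint of $\mathrm{ev}_*\alpha$. Since $k-2\geq1$, the Hurewicz image of this adjoint is zero. This contradicts the hypothesis. ∎

## 4. The virtual cobordism

Let $\beta=[\mathrm{pt}\times S^2\times\mathrm{pt}]\in H_2(X;\mathbb Z)$, and let $m\in\{1,2\}$. Let $\mathcal M_t$ be the space of genus-zero stable $J_t$-holomorphic maps in class $\beta$ with $m$ marked points. Its elements are stable sections with $\int w^*\omega=0$. Put
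$$\mathcal M=\bigcup_{t\in[0,1]}\{t\}\times\mathcal M_t.$$

We use two standard facts. They hold for any smooth path of tame almost complex structures on any closed symplectic manifold.

**(G) Gromov topology** ([MS, Chapter 5], [Pa, §9]). The space $\mathcal M$ is compact and metrisable. Suppose that $u_i:C_i\to X$ converges to $u:C\to X$. Then for large $i$ there are continuous maps $\kappa_i:C_i\to C$ with
$$\sup\operatorname{dist}(u_i,u\circ\kappa_i)\to0.$$
They preserve marked points, collapse finitely many circles to nodes, and are orientation-preserving homeomorphisms elsewhere.

**(V) Virtual classes** ([Pa, §§5 and 9]; see also [FO]). For $t=0,1$ there are classes $[\mathcal M_t]^{\mathrm{vir}}\in\check H^*(\mathcal M_t;\mathbb Q)^\vee$ that have the same image in $\check H^*(\mathcal M;\mathbb Q)^\vee$. If every element of $\mathcal M_t$ is regular and has no nontrivial automorphisms, then $\mathcal M_t$ is a closed oriented manifold and $[\mathcal M_t]^{\mathrm{vir}}$ is its fundamental class.

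The equality of images in (V) expresses that $[\mathcal M_1]^{\mathrm{vir}}-[\mathcal M_0]^{\mathrm{vir}}$ is the boundary of the virtual class of $\mathcal M$. This is the statement by which Gromov–Witten invariants are proved to be independent of $J$.

Put $Q=X$ if $m=1$, and $Q=X\times S^2$ if $m=2$. Define $e:\mathcal M\to Q$ by recording the image of the first marked point and, if $m=2$, the value of $p$ at the second.

**Proposition 2.**

*(i) Every open and closed subset of $\mathcal M$ that contains $\mathcal M_0$ meets $\mathcal M_1$. For $t=0,1$, the map $e:\mathcal M_t\to Q$ is a homeomorphism.*

*(ii) Write $Q=N\times P$ by dividing its factors into two groups. Let $Z\to N$ be a locally trivial bundle whose total space is an absolute neighbourhood retract (ANR), and let $F:\mathcal M\to Z$ be a continuous map over $N$. For $y\in N$ and $t=0,1$, let $F_t:P\to Z_y$ be the restriction of $F$ to $\{y\}\times P\subset Q\cong\mathcal M_t$. Then*
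$$F_{0*}[P]=\pm F_{1*}[P]\quad\text{in }H_*(Z_y;\mathbb Q).$$

*Proof.* (i) By Lemma 1, for $t=0,1$ every element of $\mathcal M_t$ is a leaf with $m$ marked points. When $m=2$ and the two points have the same image, they lie on a constant component attached to the leaf.

These stable maps have no nontrivial automorphisms. They are regular by Lemma 1(ii). A constant component does not affect regularity: its operator is surjective, and its kernel surjects onto the tangent space of $X$ at the node.

For each $t\in\{0,1\}$ all the leaves are homologous. If their class is $\beta$, then $e:\mathcal M_t\to Q$ is a continuous bijection, hence a homeomorphism. Otherwise $\mathcal M_t$ is empty. The first case holds for $t=0$.

Let $U\supset\mathcal M_0$ be open and closed, and let $\tau$ be a nonzero top-degree rational cohomology class of $Q$. The Čech class $1_U\cdot e^*\tau$ pairs nontrivially with $[\mathcal M_0]$. By (V) it pairs nontrivially with $[\mathcal M_1]$, so $U$ meets $\mathcal M_1$. In particular $\mathcal M_1$ is nonempty, and the first case holds for $t=1$ too.

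(ii) Singular and Čech cohomology agree on $Z$. Pulling back classes by $F$ and applying (V), we see that the two maps $N\times P\cong\mathcal M_t\to Z$ represent the same rational homology class, up to sign. Now apply the homomorphism
$$H_*(Z)\to H_*(Z,Z\setminus Z_y)\cong H_{*-\dim N}(Z_y).$$
In a trivialisation over a disc about $y$, each of the two maps is homotopic over the disc to $\mathrm{id}\times F_t$. So its class is sent to $F_{t*}[P]$. ∎

## 5. Proof of Theorem A

**(a)** Take $k=2$ and $m=1$. The domain $C$ of any $u\in\mathcal M$ is a tree of spheres, so it is simply connected. Hence $w$ has a lift $\widetilde w:C\to\widetilde M$. Define
$$U=\{u\in\mathcal M:\ \widetilde w_*[C]=0\text{ in }H_2(\widetilde M;\mathbb Z)\}.$$
The condition does not depend on the lift.

If $u_i\to u$, then (G) shows that for large $i$ the map $w_i$ is homotopic to $w\circ\kappa_i$, and that $\kappa_{i*}[C_i]=[C]$. Lifting the homotopy, we find that $u_i\in U$ if and only if $u\in U$. So $U$ is open and closed.

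The set $U$ contains $\mathcal M_0$, where $w$ is constant. By Proposition 2(i), it contains a point of $\mathcal M_1$. Thus, for some $x$, the sphere $z\mapsto\phi_z(x)$ lifts to a null-homologous sphere in $\widetilde M$. By the Hurewicz theorem this sphere is null-homotopic. The orbits of different points are freely homotopic, so $\mathrm{ev}_*\alpha=0$.

**(b)** Only the "if" direction needs proof. Let $\Sigma$ have genus $g$. Give it the standard cell structure, with vertex $*$ and 1-skeleton $a_1\vee\dots\vee a_{2g}$. After replacing $\phi$ by $\phi(*)^{-1}\phi$, we may assume that $\phi(*)=\mathrm{id}$.

The attaching word of the 2-cell has exponent sum zero in each letter. Hence there are retractions $r_i:\Sigma\to a_i$ that collapse all the other circles. Put $\gamma_i=\phi\circ r_i$. The pointwise product $\rho=(\gamma_1\cdots\gamma_{2g})^{-1}\phi$ is the identity on the 1-skeleton, so it factors through $S^2$. We have
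$$\phi=\gamma_1\cdots\gamma_{2g}\,\rho .$$

The orbit of $\rho$ is null-homotopic by (a). The orbit of $\gamma_i$ factors through the loop $\mathrm{ev}\circ\phi|_{a_i}$, which is null-homotopic by hypothesis.

Finally, maps with null-homotopic orbit are closed under pointwise products. Indeed, if $\gamma'(\cdot)x$ is homotopic to the constant map $x$, then $\gamma(\cdot)\gamma'(\cdot)x$ is homotopic to $\gamma(\cdot)x$. So $\mathrm{ev}\circ\phi$ is null-homotopic. The two special cases follow from the results on $\pi_1$ quoted in §1.1.

**(c)** Take $m=2$. Let $N=B'\times S^2\times M$, where $S^2\times M$ records the first marked point. Let $P=B\times S^2$ consist of the remaining factors.

Let $\Pi=(\widetilde M\times\widetilde M)/\pi_1(M)$ be the manifold of homotopy classes of paths in $M$ relative to their endpoints. The initial point makes $\Pi$ a bundle over $M$ with fibre $\widetilde M$. Put $Z=B'\times S^2\times\Pi$.

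For $u\in\mathcal M$, join the first marked point to the second by a path in $C$, and take the class in $\Pi$ of its image under $w$. This class is well defined because $C$ is simply connected. It depends continuously on $u$ by (G). We obtain a map $F:\mathcal M\to Z$ over $N$.

Apply Proposition 2(ii) at $y=(0,\infty,x)$. The map $F_0:B\times S^2\to\widetilde M$ is constant, and $F_1$ is a lift of $(b,z)\mapsto\phi_{b,z}(x)$. The class $F_{1*}[P]$ is the rational Hurewicz image of $\mathrm{ev}_*\alpha$, which is therefore zero. ∎

## 6. Detecting homotopy groups of mapping spaces

This section is purely topological. Homology has rational coefficients.

Let $M$ be a closed connected oriented smooth $d$-manifold, let $Y$ be a connected smooth manifold without boundary, and let $f:M\to Y$ be continuous. Define
$$L=\{(x,\gamma):\ x\in M,\ \gamma\text{ is a null-homotopic loop in }Y\text{ based at }f(x)\}.$$
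Let $c:M\to L$ be the section of constant loops. Let $\psi:L\to L$ be the map that traverses each loop twice.

The projection $L\to M$ is a locally trivial bundle whose fibre $V$ is the identity component of $\Omega Y$. Local trivialisations are obtained by composing loops with diffeomorphisms of $Y$ that move the base point. They respect $c$ and $\psi$.

Let $\Gamma$ be the space of sections of $L$, based at $c$. It is a union of path components of the loop space of $\operatorname{Map}(M,Y)$ at $f$. Hence
$$\pi_q(\Gamma)=\pi_{q+1}(\operatorname{Map}(M,Y),f)\qquad(q\ge1).$$
Using the evaluation map $\epsilon:\Gamma\times M\to L$, define
$$h:\pi_q(\Gamma)\to H_{q+d}(L,c(M)),\qquad h(a)=\epsilon_*\bigl(\operatorname{Hur}(a)\times[M]\bigr).$$

**Proposition 3.** *For $q\ge1$, every element of $\ker h$ is torsion.*

For $M$ simply connected and $f=\mathrm{id}$, this is due to Félix and Thomas [FT]. The proof below needs no hypothesis on fundamental groups and no finiteness of homotopy groups.

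*Proof.* All the groups below are modules over $\mathbb Z[\psi]$. By *localisation* we mean inverting all nonzero integers and all the elements $\psi-2^r$ with $r\ge2$. Localisation is an exact functor.

On $V$ and on $\Gamma$, the map $\psi$ is squaring for the H-space structure given by concatenation. So it acts on their homotopy groups as multiplication by $2$, and on these groups localisation is tensoring with $\mathbb Q$.

*Step 1: the fibre.* We claim that the Hurewicz map $\pi_*(V)\to\widetilde H_*(V)$ becomes an isomorphism after localisation.

By (MM) and the Poincaré–Birkhoff–Witt theorem, $H_*(V)$ has an exhaustive filtration by word length. Its $r$-th quotient is the $r$-th graded symmetric power of $\pi_*(V)\otimes\mathbb Q$.

The map $\psi_*$ is the coproduct followed by the product. It sends a product of $r$ primitive elements to a sum of $2^r$ signed reorderings, each of which equals the original product modulo shorter words. So $\psi$ acts as $2^r$ on the $r$-th quotient.

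The rational Hurewicz map is injective, and its cokernel is filtered by the quotients with $r\ge2$. Each element of the cokernel is therefore killed by a finite product of the elements $\psi-2^r$. This proves the claim.

*Step 2: a filtration by handles.* Choose a handle decomposition
$$\varnothing=M_0\subset\dots\subset M_s=M,\qquad M_i=M_{i-1}\cup D_i.$$
Here $D_i=D^l\times D^{d-l}$ is attached along $\partial D^l\times D^{d-l}$, and $l$ depends on $i$.

Let $\Gamma_i\subset\Gamma$ consist of the sections that equal $c$ on $\overline{M\setminus M_i}$. Put $L_i=L|_{M_i}\cup c(M)$. Then $\Gamma_0=\{c\}$, $L_0=c(M)$, and $\epsilon(\Gamma_i\times M)\subset L_i$.

The formula for $h$ therefore also defines relative maps. They form a diagram of $\mathbb Z[\psi]$-modules with exact rows, which commutes up to sign:
$$
\begin{array}{ccccccc}
\pi_{q+1}(\Gamma_i,\Gamma_{i-1})&\to&\pi_q(\Gamma_{i-1})&\to&\pi_q(\Gamma_i)&\to&\pi_q(\Gamma_i,\Gamma_{i-1})\\
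\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H_{q+d+1}(L_i,L_{i-1})&\to&H_{q+d}(L_{i-1},L_0)&\to&H_{q+d}(L_i,L_0)&\to&H_{q+d}(L_i,L_{i-1}).
\end{array}
$$
For $q=1$, the group structure on the top right term comes from the identification (4) below.

*Step 3: the outer vertical maps.* Trivialise $L$ over $D_i$. Restriction to $D_i$ is a Serre fibration
$$\Gamma_i\to\operatorname{Map}\bigl((D_i,\ D^l\times\partial D^{d-l}),(V,*)\bigr)\simeq\Omega^{d-l}V,$$
with fibre $\Gamma_{i-1}$. Thus, for $r\ge1$,
$$\pi_r(\Gamma_i,\Gamma_{i-1})\cong\pi_{r+d-l}(V).\tag{4}$$
Excision and the Künneth theorem give
$$H_{r+d}(L_i,L_{i-1})\cong H_{r+d}\bigl((D_i,\ \partial D^l\times D^{d-l})\times(V,*)\bigr)\cong\widetilde H_{r+d-l}(V).\tag{5}$$

Take a class in (4). We may represent it by a family of sections whose restriction to $D_i$ is independent of the $D^l$ coordinate. That restriction is then a map $a:(D^r\times D^{d-l},\partial)\to(V,*)$.

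Over the complement of $D_i$, the evaluation of this family lands in $L_{i-1}$. So its image under $h$, viewed in the middle group of (5), is $\pm[D^l]\times a_*[D^r\times D^{d-l}]$. Hence, under (4) and (5), the relative map $h$ is the Hurewicz map of $V$, up to sign.

*Step 4: induction.* Localise the diagram. The first and fourth vertical maps become isomorphisms, by Steps 1 and 3. The second is injective by induction on $i$, starting from $\Gamma_0=\{c\}$. The four lemma shows that the third is injective.

For $i=s$, it follows that $h(a)=0$ implies $a=0$ in $\pi_q(\Gamma)\otimes\mathbb Q$. ∎

## 7. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* The image of $f$ lies in a finite connected subcomplex of $Y$. That subcomplex is a retract of a connected open subset of a Euclidean space. It suffices to prove the theorem with this open set as target, since we can then compose with the retraction. So assume that $Y$ is a connected manifold.

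Fix $\alpha\in\pi_k(G)$, and form $\mathcal M$ with $m=1$.

**A map to the space of spheres in $Y$.** Let $u\in\mathcal M$. Each fibre of $p:C\to S^2$ is a point or a connected tree of nonprincipal components. On each such component $w$ is constant or is a $J$-sphere. So $f\circ w$ is constant on the fibres of $p$. Since $p$ is a quotient map, there is a unique continuous map $v_u:S^2\to Y$ with
$$v_u\circ p=f\circ w.$$

The map $u\mapsto v_u$ is continuous. To see this, let $u_i\to u$ and take $\kappa_i$ as in (G). Given $z\in S^2$, choose $\zeta\in C_i$ with $p_i(\zeta)=z$. Then $v_{u_i}(z)=f(w_i(\zeta))$ is close to
$$f(w(\kappa_i\zeta))=v_u(p(\kappa_i\zeta)),$$
and $p(\kappa_i\zeta)$ is close to $z$. Both estimates are uniform in $z$. As $v_u$ is uniformly continuous, $v_{u_i}\to v_u$ uniformly.

**Applying the cobordism.** Take $N=B'\times S^2$ and $P=B\times M$, and put
$$Z=\{(b',z,x,v)\in B'\times S^2\times M\times\operatorname{Map}(S^2,Y):\ v(z)=f(x)\}.$$
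Rotations of $S^2$ make $Z$ a locally trivial bundle over $N$. It is an ANR, because it is a metrisable fibre bundle over the manifold $N\times M$ with fibre $\Omega^2Y$.

The first marked point and the map $v_u$ define a map $F:\mathcal M\to Z$ over $N$. The fibre over $y=(0,\infty)$ is $Z_y=\{(x,v):v(\infty)=f(x)\}$, and
$$F_t(b,x)=\bigl(x,\ z\mapsto f(\phi^t_{b,z}(x))\bigr).$$
Proposition 2(ii) gives
$$F_{0*}[B\times M]=\pm F_{1*}[B\times M]\quad\text{in }H_*(Z_y;\mathbb Q).\tag{6}$$

**Passing to loops.** Identify $(S^2,\infty)$ with $S^1\wedge S^1$. With $L$ as in §6, define
$$T:S^1\times Z_y\to L,\qquad T(s,x,v)=\bigl(x,v(s\wedge\cdot)\bigr).$$
The loop $v(s\wedge\cdot)$ is null-homotopic because it factors through $S^2$.

Cross (6) with $[S^1]$, apply $T_*$, and pass to $H_*(L,c(M);\mathbb Q)$. The left side becomes zero, since all its loops are constant.

The right side becomes the class of the evaluation of a family of sections $S^1\times B\to\Gamma$. This family factors through a map $S^1\times B\to S^{k-1}$ of degree $\pm1$. The resulting class in
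$$\pi_{k-1}(\Gamma)=\pi_k(\operatorname{Map}(M,Y),f)$$
is, up to sign, the image $a$ of $\alpha$. Hence $h(a)=0$. Since $k-1\ge1$, Proposition 3 shows that $a$ is torsion. ∎

*Proof of Corollary D.* Part (a) follows from Theorem A(a) and from Theorem B with $k=3$. Part (b) is Theorem C with $f=\mathrm{id}_M$, followed by evaluation at a point.

For (c), let $\alpha\in\pi_k(G)$ be the clutching class of $E$. By (b), some multiple $r\alpha$ with $r\ge1$ vanishes in $\pi_k(\operatorname{Map}(M,M),\mathrm{id})$. The pull-back $E'$ of $E$ by a map of degree $r$ has clutching class $r\alpha$, so it is fibre-homotopically trivial. By the Serre spectral sequence, the map $E'\to E$ induces an isomorphism of rational cohomology rings. ∎
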